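\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{sectsty}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\kc}{\kappa^{\circ}}
\newcommand{\sgc}{\sigma^{\circ}}
\newcommand{\pc}{p^{\circ}}
\newcommand{\toP}{\overset{p}{\to}}
\newcommand{\toD}{\overset{d}{\to}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\sectionfont{\bfseries\large\sffamily}
\subsectionfont{\bfseries\sffamily\normalsize}

\noindent{\sffamily\bfseries\LARGE The Optimal Sensitivity Value for Comparing\\[3pt] Individualized Treatment Rules}

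\bigskip
\noindent\textsf{{\bf Abstract}: In a pair-matched observational study, one treatment rule dominates another if its value is larger under every distribution allowed by Rosenbaum's $\Gamma$-sensitivity model. Zhang, Weiss, Small and Zhao tested dominance with Fogarty's studentized test and derived the limiting distribution of its sensitivity value. We show that their limit is in general smaller than the largest $\Gamma$ at which dominance holds, and can be arbitrarily close to $1$ when dominance holds for every $\Gamma$. We find the exact threshold and the asymptotic power envelope of all valid tests. A modified test, valid in the same model, has a sensitivity value that converges to the threshold without any smoothness assumption. We then determine when the convergence can have the root-$N$ rate. If a certain conditional quantile is $s$-H\"older in $d$ covariates and the conditional density near it is bounded above and below, this is possible if and only if $s\ge d/2$. For $s>d/2$ the modified test attains the envelope.}

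\section{Introduction}

Individualized treatment rules are usually compared by their values, the mean outcomes that would result from following them. In an observational study with unmeasured confounding, the data only restrict the difference between two values to an interval. A decision maker then wants to know how much confounding is needed before this interval reaches zero. A statistical procedure can only report a lower confidence bound for that amount. This paper asks how large such a bound can be.

\subsection{Sensitivity values for individualized treatment rules}

\citet{ZWSZ} studied the comparison of rules in matched pairs under the model of \citet{Ros87}, in which a parameter $\Gamma\ge1$ bounds the odds that one member of a pair is treated rather than the other. They wrote $r_1\prec_\Gamma r_2$ when $r_2$ has the larger value throughout the model, and tested this relation with the studentized test of \citet{Fog20}. The \emph{sensitivity value} is the smallest $\Gamma$ at which the test fails to reject. Let $W$ be the treated-minus-control difference in a pair on which the rules disagree, signed in favor of $r_2$, and let $N$ be the number of such pairs. On the scale $\kappa=(\Gamma-1)/(\Gamma+1)$, their Proposition~1 states that the level-$\alpha$ sensitivity value $\kappa^*$ satisfies
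\begin{equation}\label{eq:old}
\sqrt N(\kappa^*-\kappa_0)\toD \mathrm N(-z\sigma_0,\sigma_0^2),\qquad
\kappa_0=\frac{\E W}{\E|W|},\qquad \sigma_0^2=\frac{\Var(W-\kappa_0|W|)}{(\E|W|)^2},
\end{equation}
where $z$ is the upper-$\alpha$ normal quantile. The corresponding limit $\Gamma_0$ is the design sensitivity of the test \citep{Ros04}.

The number $\Gamma_0$ describes one test, whereas $\prec_\Gamma$ describes the population. There is a threshold $\Gamma^\circ$, or $\kc$ on the transformed scale, such that $r_1\prec_\Gamma r_2$ exactly when $\Gamma<\Gamma^\circ$. We improve \eqref{eq:old} as follows.
\begin{itemize}
\item We compute $\kc$. It is strictly larger than $\kappa_0$ unless zero happens to be a particular conditional quantile of $W$ at almost every covariate value (Theorem~\ref{thm:id}).
\item We extend \eqref{eq:old} to a family of valid tests indexed by a function of the covariates (Theorem~\ref{thm:clt}). The best members of the family have center $\kc$, and no valid procedure of any kind improves on their limiting power (Theorem~\ref{thm:env}).
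\item We learn this function from the data. The resulting sensitivity value converges to $\kc$ for every nondegenerate distribution with finite variance (Theorem~\ref{thm:univ}).
\item One would like \eqref{eq:old} to hold with $\kc$ in place of $\kappa_0$ under moment conditions alone. We prove that no valid procedure achieves this, and we find the exact smoothness at which the root-$N$ rate becomes possible (Theorem~\ref{thm:rate}).
\end{itemize}

\subsection{Related work and our approach}

The asymptotic study of sensitivity values is due to \citet{Zhao19}, who considered Fisher's sharp null hypothesis. Rank tests can have high design sensitivity for that hypothesis \citep{HP21}, but it does not allow the heterogeneous effects that make treatment rules interesting. For average effects, \citet{Fog23} extended the studentized test to larger matched sets and interpreted it as worst-case inverse probability weighting. The tilted analysis of \citet{Fog25} agrees with the conventional one in pairs, \citet{Wil26} gives exact inference for pairs with binary outcomes, and \citet{LFX26} study Fisher's null with stochastic confounders. We know of no earlier determination of the best design sensitivity for an average effect in the paired model.

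Our approach is to subtract a covariate-dependent \emph{offset} from $W$ before applying the worst-case weights, and to add it back afterwards. This idea is borrowed. It is the quantile balancing of \citet{DG23} and \citet{DGK25} in the marginal sensitivity model, and it rests on the variational formula for the conditional value at risk \citep{RU00}. Those authors showed that the true quantile gives the sharp bound and that a wrong quantile still gives a valid one. They also obtained efficiency when nuisance functions are estimated fast enough; see \citet{JLS23} for a related general theory. Theorems~\ref{thm:id} and~\ref{thm:clt}(a) are the counterparts of their results for Rosenbaum's paired model. Theorem~\ref{thm:rate} shows that in our problem a condition on the nuisance function is unavoidable. Its proof uses moment matching as in \citet{LNS99}, together with the method of individual lower bounds \citep[Chapter~3]{GKKW02}. The threshold $\Gamma^\circ$ is a breakdown point in the sense of \citet{MP20}, and our use of a planning sample follows \citet{HRS09}.

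Section~\ref{sec:two} treats the comparison of two rules, and Section~\ref{sec:learn} the learning of the offset. Section~\ref{sec:rank} applies the results to ranking, and Section~\ref{sec:disc} lists what remains open. The proofs of the theorems are in the Appendix.

\section{Comparing two treatment rules with unmeasured confounding}\label{sec:two}

\subsection{Running example: Uniform errors}

Suppose that $W=\mu(X)+\varepsilon$, where $X$ is the covariate and $\varepsilon$ is uniform on $[-1,1]$ and independent of $X$. Theorem~\ref{thm:id} will give $\kc=\min\{2\E\mu(X),1\}$ whenever $\E\mu(X)>0$. Table~\ref{tab} compares the two thresholds. In the last column $\Gamma_0\to1$ as $M\to\infty$, although $r_2$ dominates $r_1$ at every finite $\Gamma$.

\begin{table}[h]
\centering
\caption{The limit $\Gamma_0$ in \eqref{eq:old} and the exact threshold $\Gamma^\circ$. The two signs in $\pm$ are equally likely.}\label{tab}
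\begin{tabular}{cccccc}
\toprule
$\mu(X)$ & $0.25$ & $0.4$ & $0.4\pm1.4$ & $0.5$ & $0.5\pm M$, $M\ge1.5$\\
\midrule
$\Gamma_0$ & $25/9$ & $49/9$ & $9/5$ & $9$ & $(2M+1)/(2M-1)$\\
$\Gamma^\circ$ & $3$ & $9$ & $9$ & $\infty$ & $\infty$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Some notation and definitions}

A matched pair consists of two individuals $j=1,2$ with a common covariate $X\in\mathbb R^d$ and integrable potential outcomes $Y_j(0),Y_j(1)$. Exactly one of them is treated. Let $\mathcal F$ collect $X$, the potential outcomes and any unmeasured covariates, and let $\pi$ be the probability given $\mathcal F$ that individual~$1$ is treated. The $\Gamma$-sensitivity model is
\begin{equation}\label{eq:model}
\frac{1-\kappa}{2}\le\pi\le\frac{1+\kappa}{2},\qquad \kappa=\frac{\Gamma-1}{\Gamma+1}\in[0,1).
\end{equation}
Pairs are independent and identically distributed. The order within a pair is arbitrary, so we observe $(X,Y^T,Y^C)$, where $Y^T$ and $Y^C$ are the treated and control outcomes. A rule $r$ maps $X$ to $\{0,1\}$, and its value is $V(r)=\E[\{Y_1(r(X))+Y_2(r(X))\}/2]$.

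\begin{definition}[\citealp{ZWSZ}]
We write $r_1\prec_\Gamma r_2$ if $V(r_2)>V(r_1)$ for every distribution that satisfies \eqref{eq:model} and generates the distribution of the observed data.
\end{definition}

Fix two rules that disagree with probability $\delta>0$, and put $W=\{r_2(X)-r_1(X)\}(Y^T-Y^C)$. Pairs on which the rules agree do not contribute to $V(r_2)-V(r_1)$, and we discard them. From now on $P$ and $\E$ refer to the distribution of a pair given $r_1(X)\ne r_2(X)$, and $N$ counts such pairs. We fix $\alpha\in(0,1/2)$ and $z=\Phi^{-1}(1-\alpha)$. The following is assumed throughout.

\begin{assumption}\label{ass}
$\E W^2<\infty$, and $W$ is not almost surely a function of $X$.
\end{assumption}

\subsection{The exact partial order}

Write $u_+=\max(u,0)$ and $u_-=\max(-u,0)$. For real $w$ and $a$, define
\begin{equation}\label{eq:ell}
\ell_\kappa(w,a)=a+\frac{(w-a)_+}{1+\kappa}-\frac{(w-a)_-}{1-\kappa}
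=\frac{w-\kappa|w-a|-\kappa^2a}{1-\kappa^2}.
\end{equation}
This is nonincreasing in $\kappa$. An \emph{offset} is an integrable function $c(X)$. We abbreviate $\ell_\kappa(W,c(X))$ to $\ell_\kappa(c)$.

Let $w_j$ be the value that $W$ takes if individual $j$ is treated. Then $(w_1+w_2)/2$ is the average gain, over the two members of the pair, from using $r_2$ instead of $r_1$. For every $\pi'$ in the interval \eqref{eq:model} we have $\ell_\kappa(w,a)\le a+(w-a)/(2\pi')$. Taking $\pi'=\pi$ for $w_1$ and $\pi'=1-\pi$ for $w_2$ gives
\begin{equation}\label{eq:pair}
\E[\ell_\kappa(c)\mid\mathcal F]\le c(X)+\frac{w_1-c(X)}2+\frac{w_2-c(X)}2=\frac{w_1+w_2}{2}.
\end{equation}
So every offset yields a lower bound on the value difference. Define
\[
G_c(\kappa)=\E\,\ell_\kappa(c),\qquad L(\kappa)=\sup_cG_c(\kappa),
\]
\[
\kappa_c=\inf\{\kappa\in[0,1):G_c(\kappa)\le0\},\qquad \kc=\inf\{\kappa\in[0,1):L(\kappa)\le0\},
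\]
with $\inf\emptyset=1$. When $\E W>0$, the zero offset gives the number $\kappa_0$ in \eqref{eq:old}.

\begin{theorem}\label{thm:id}
(a) The smallest value of $V(r_2)-V(r_1)$ compatible with \eqref{eq:model} and the observed distribution is $\delta L(\kappa)$. The supremum defining $L(\kappa)$ is attained by any conditional $(1-\kappa)/2$-quantile of $W$ given $X$. Moreover, $r_1\prec_\Gamma r_2$ if and only if $\kappa<\kc$.

(b) Suppose $0<\kappa_0<1$. Then $\kappa_0\le\kc$, with equality if and only if
\begin{equation}\label{eq:equal}
P(W<0\mid X)\le\frac{1-\kappa_0}{2}\le P(W\le0\mid X)\quad\text{almost surely.}
\end{equation}
\end{theorem}

For continuous outcomes, \eqref{eq:equal} requires $P(W<0\mid X)$ to be constant and equal to one particular number. Any dependence of this probability on $X$ therefore gives a strict improvement. On the other hand, \eqref{eq:equal} does hold for a binary outcome independent of $X$.

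When $W$ is continuous, $L(\kappa)$ is obtained by cutting its conditional distribution at the $(1-\kappa)/2$-quantile and giving equal weight to the means of the two parts. In the running example this gives $L(\kappa)=\E\mu(X)-\kappa/2$.

\subsection{Testing $r_1\not\prec_\Gamma r_2$ with an offset}

To discuss optimality we must say which procedures may compete. A sensitivity value is any statistic $\hat\kappa\in[0,1]$ computed from the $N$ pairs, possibly with randomization. It asserts dominance at every $\kappa<\hat\kappa$. Let $L_Q$ be the function $L$ computed under a distribution $Q$.

\begin{definition}\label{def:valid}
A sensitivity value is \emph{valid} if, for every $P$ satisfying Assumption~\ref{ass} and every $\bar\kappa<1$,
\[
\limsup_{N\to\infty}\ \sup\Big\{Q^N(\hat\kappa>\kappa):\ \tfrac12\le \tfrac{dQ}{dP}\le2,\ \ 0\le\kappa\le\bar\kappa,\ \ L_Q(\kappa)\le0\Big\}\le\alpha .
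\]
\end{definition}

This asks for level $\alpha$ uniformly over a neighborhood of each distribution. Any family of tests with that property gives a valid sensitivity value. We study the following procedure.
\begin{itemize}
\item[Step 1:] Set aside $m\le N/2$ pairs for planning, leaving $n=N-m$ for testing.
\item[Step 2:] Use the planning sample to choose an offset $\hat c$ with $\sup_x|\hat c(x)|\le B_N$, where $B_N=o(\sqrt N)$ is deterministic.
\item[Step 3:] Let $\bar\ell(\kappa)$ and $\mathrm{se}(\kappa)$ be the mean and the usual standard error of the $n$ testing values $\ell_\kappa(W_i,\hat c(X_i))$. Reject at $\kappa$ if $T(\kappa)=\bar\ell(\kappa)-z\,\mathrm{se}(\kappa)>0$.
\item[Step 4:] Report $\hat\kappa=\inf\{\kappa\in[0,1):T(\kappa)\le0\}$.
\end{itemize}
With $m=0$ and $\hat c=0$, Step~3 is Fogarty's test. Below, $\kappa_{\hat c}$ means $\kappa_c$ evaluated at $c=\hat c$, so it is a function of the planning sample.

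\begin{theorem}\label{thm:clt}
(a) The sensitivity value $\hat\kappa$ is valid however $\hat c$ is chosen in Step~2.

(b) Suppose $\|\hat c-c\|_2\toP0$ for some $c\in L_2(P)$ with $0<\kappa_c<1$. Then
\[
\sqrt n(\hat\kappa-\kappa_{\hat c})\toD\mathrm N(-z\sigma_c,\sigma_c^2),\qquad
\sigma_c^2=\frac{\Var\{W-\kappa_c|W-c(X)|-\kappa_c^2c(X)\}}{\{\E|W-c(X)|+2\kappa_c\E c(X)\}^2}.
\]
\end{theorem}

The case $\hat c=c=0$ is \eqref{eq:old}. The test also keeps a design-based guarantee like that of \citet{Fog20}. Condition on the planning sample and on $\mathcal F$ for every testing pair. Suppose that the assignments are independent and satisfy \eqref{eq:model}, and that the average gain over the testing pairs is at most zero. If the centered summands satisfy Lindeberg's condition, then \eqref{eq:pair} and Lemma~\ref{lem:t} bound the rejection probability by $\alpha+o(1)$.

\subsection{The best possible sensitivity value}

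By Definition~\ref{def:valid}, no valid procedure has limiting power above $\alpha$ at any $\kappa\ge\kc$. The next theorem describes what is possible just below $\kc$. When $0<\kc<1$, let $\pc=(1-\kc)/2$, let $\mathcal Q$ be the set of conditional $\pc$-quantile functions of $W$ given $X$, and put
\[
\sgc=\inf_{c\in\mathcal Q}\sigma_c .
\]
Every $c\in\mathcal Q$ has $\kappa_c=\kc$. The quantile need not be unique, and $W$ need not have a density.

\begin{theorem}\label{thm:env}
If $0<\kc<1$, then $\sgc>0$ and, for every $t\ge0$,
\[
\sup_{\hat\kappa\text{ valid}}\ \limsup_{N\to\infty}P^N\big\{\sqrt N(\hat\kappa-\kc)>-t\big\}=\Phi(t/\sgc-z).
\]
\end{theorem}

Thus the best limit that any valid sensitivity value can have is
\begin{equation}\label{eq:best}
\sqrt N(\hat\kappa-\kc)\toD\mathrm N\big(-z\sgc,(\sgc)^2\big).
\end{equation}
The competitors may use $Y^T$ and $Y^C$ separately and may even be tailored to $P$.

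\section{Learning the offset}\label{sec:learn}

The optimal offset depends on $P$, so we estimate it. Let $P_m$ be the empirical distribution of the planning sample, with $m\to\infty$, and let $\mathcal C_m$ be a class of offsets. Put $\hat L(\kappa)=\max_{c\in\mathcal C_m}P_m\ell_\kappa(c)$. Let $\tilde\kappa$ be the largest $\kappa\in[0,1-1/m]$ with $\hat L(\kappa)\ge0$, or zero if there is none. Choose
\begin{equation}\label{eq:learn}
\hat c\in\mathop{\mathrm{argmin}}_{c\in\mathcal C_m}P_m\{|W-c(X)|+\tilde\kappa\,c(X)\}.
\end{equation}
This is quantile regression at level $\tilde p=(1-\tilde\kappa)/2$. By \eqref{eq:ell}, $\hat c$ attains $\hat L(\tilde\kappa)$.

\subsection{Without smoothness}

Let $\Pi_m$ be nested Borel partitions of $\mathbb R^d$ that generate the Borel sets, with at most $m^{1/4}$ cells. The \emph{partition class} consists of the functions that are constant on the cells of $\Pi_m$ and bounded by $m^{1/4}$. For this class we take $\hat c$ to be the empirical $\tilde p$-quantile in each cell, clipped at $\pm m^{1/4}$, and zero in empty cells.

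\begin{theorem}\label{thm:univ}
Let $\mathcal C_m$ be the partition class.

(a) For every $P$ satisfying Assumption~\ref{ass}, $\hat\kappa\toP\kc$. The cases $\kc=0$ and $\kc=1$ are included.

(b) If $0<\kc<1$ and the conditional $\pc$-quantile is almost surely unique, then
\[
\sqrt n(\hat\kappa-\kappa_{\hat c})\toD\mathrm N\big(-z\sgc,(\sgc)^2\big),\qquad \kappa_{\hat c}\le\kc,\qquad\kappa_{\hat c}\toP\kc .
\]

(c) If in addition $X$ takes finitely many values, then $\kc-\kappa_{\hat c}=o_p(m^{-1/2})$. So $\kappa_{\hat c}$ can be replaced by $\kc$ in (b) when any fixed positive fraction of the pairs is used for planning.
\end{theorem}

Part (a) says that a single procedure has the largest possible design sensitivity at all these distributions.

\subsection{How much smoothness is needed?}

It remains to ask whether the random center in Theorem~\ref{thm:univ}(b) can be replaced by $\kc$ for continuous covariates, perhaps by a different procedure. Let $s,R>0$, and let $k$ be the largest integer less than $s$. The H\"older ball $\mathcal H(s,R)$ consists of the functions on $[0,1]^d$ whose partial derivatives of order at most $k$ are bounded by $R$, and whose derivatives of order $k$ are H\"older with exponent $s-k$ and constant $R$. Suppose that the two rules disagree on $[0,1]^d$.

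\begin{definition}
The class $\mathcal P(s,R)$ contains the distributions satisfying Assumption~\ref{ass} for which $X\in[0,1]^d$, $0<\kc<1$, and some $q\in\mathcal Q$ has the following two properties. First, $q\in\mathcal H(s,R)$. Second, there are constants $\rho,f_-,f_+>0$ such that, on $[q(x)-\rho,q(x)+\rho]$, the distribution of $W$ given $X=x$ has a density between $f_-$ and $f_+$.
\end{definition}

The \emph{net class} is a smallest subset of $\mathcal H(s,R)$ that approximates every member to within $\epsilon_m=m^{-s/(2s+d)}$ in the supremum norm. We extend its members by zero outside the cube.

\begin{theorem}\label{thm:rate}
(a) Let $\mathcal C_m$ be the net class and $P\in\mathcal P(s,R)$. With $m=\lfloor N/2\rfloor$,
\[
\hat\kappa-\kc=O_p\big(N^{-1/2}+N^{-2s/(2s+d)}\big).
\]
If $s>d/2$ and $m=\lfloor N/\log N\rfloor$, then the optimal limit \eqref{eq:best} holds.

(b) For every valid sensitivity value $\hat\kappa$ there is a distribution $P\in\mathcal P(s,R)$, not depending on $N$, with $|W|\le1$ and
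\[
\liminf_{N\to\infty}P^N\Big\{\hat\kappa>\kc-N^{-2s/(2s+d)}(\log N)^{-4}\Big\}\le\alpha .
\]

Consequently, a valid sensitivity value with $\hat\kappa-\kc=O_p(N^{-1/2})$ for all $P\in\mathcal P(s,R)$ exists if and only if $s\ge d/2$.
\end{theorem}

Letting $s$ be small in (b) shows that no polynomial rate holds under moment conditions alone. For some other functionals, higher-order corrections lower the root-$N$ threshold from $d/2$ to $d/4$ \citep{RTLV09}. That cannot happen in $\mathcal P(s,R)$. The conditional density may jump at the quantile, and the second-order term of $L$ is then not a quadratic form.

\section{Selecting and ranking treatment rules}\label{sec:rank}

\citet{ZWSZ} considered ordering a finite collection of rules, selecting its maximal elements, and selecting the rules that dominate a control. All three targets are determined by the relation $\prec_\Gamma$. Tests with zero offset have power tending to zero for any comparison with $\kappa_0<\kappa<\kc$. With a learned offset the entire relation can be recovered.

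\begin{proposition}
Let $r_0,\dots,r_K$ be rules, any two of which disagree with positive probability and satisfy Assumption~\ref{ass}. Fix $\Gamma$. For each ordered pair compute $\hat\kappa_{ij}$ with the partition class at level $\alpha/\{K(K+1)\}$, and declare $r_i\prec_\Gamma r_j$ when $\hat\kappa_{ij}>\kappa$. As the number of matched pairs grows, the declared relation equals the true relation with probability at least $1-\alpha-o(1)$. This probability tends to one if none of the thresholds $\kc_{ij}$ equals $\kappa$.
\end{proposition}

\begin{proof}
By Theorems~\ref{thm:id} and~\ref{thm:univ}(a), each comparison with $\kc_{ij}\ne\kappa$ is decided correctly with probability tending to one. If $\kc_{ij}=\kappa$, dominance fails, and by Theorem~\ref{thm:clt}(a) it is declared with probability at most $\alpha/\{K(K+1)\}+o(1)$. Sum over the ordered pairs.
\end{proof}

\section{Discussion}\label{sec:disc}

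We have determined the best center and the best limiting distribution of a sensitivity value for comparing two rules, and the smoothness needed to reach that center at the root-$N$ rate. Three finer questions remain open. For $s<d/2$, the bounds in Theorem~\ref{thm:rate} differ by a logarithmic factor. At $s=d/2$ we obtain the root-$N$ rate but not \eqref{eq:best}. When the quantile is not unique, Theorem~\ref{thm:env} is still exact, but we have not shown that one data-driven procedure attains it.

Our optimality statements concern the paired model \eqref{eq:model}. Further assumptions, such as independent sampling of individuals given their covariates \citep{YNBDT22}, make the model smaller and may allow larger thresholds. Likewise, conditional densities that are smooth in the outcome may allow faster rates than those in $\mathcal P(s,R)$.

The results are asymptotic, and we have not studied small samples. The net class is a theoretical device, but Theorem~\ref{thm:clt}(a) permits any quantile regression method in its place. When \eqref{eq:equal} holds, the zero offset already reaches the threshold, and learning an offset does not raise the design sensitivity.

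\appendix
\section{Appendix: Proofs}

Let $F_x$ be the distribution function of $W$ given $X=x$, and write $c$ for $c(X)$. The letter $C$ denotes constants that do not depend on the sample size.

\subsection{Two lemmas}

Put $\beta=\frac14\inf_c\E|W-c|$ and
\[
b_c(\kappa)=-G_c'(\kappa)=\E\Big[\frac{(W-c)_+}{(1+\kappa)^2}+\frac{(W-c)_-}{(1-\kappa)^2}\Big].
\]

\begin{lemma}\label{lem:basic}
(i) $0<\beta\le b_c(\kappa)\le\E|W-c|/(1-\kappa)^2$.

(ii) Let $q$ be a conditional $p$-quantile, where $p=(1-\kappa)/2$. Then $|q(X)|\le\E(|W|\mid X)/p$ and
\begin{equation}\label{eq:regret}
G_q(\kappa)-G_c(\kappa)=\frac{2\kappa}{1-\kappa^2}\,\E\int_{q(X)}^{c(X)}\{F_X(u)-p\}\,du\ge0 .
\end{equation}
For $\kappa>0$, equality holds exactly when $c$ is almost surely a conditional $p$-quantile.

(iii) $L$ is continuous, and $L(\kappa')\ge L(\kappa)+\beta(\kappa-\kappa')$ for $\kappa'\le\kappa$. If $0<\kc<1$, then
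\begin{equation}\label{eq:gap}
0\le\kc-\kappa_c\le-G_c(\kc)/\beta .
\end{equation}

(iv) $\Var\,\ell_\kappa(c)\ge\frac14\E\Var(W\mid X)>0$.
\end{lemma}

\begin{proof}
(i) The infimum defining $\beta$ is attained at a conditional median, so it is positive by Assumption~\ref{ass}. The two bounds are immediate.

(ii) The first claim is Markov's inequality, since $p\le1/2$. The right derivative of $a\mapsto\int\ell_\kappa(w,a)\,dF_x(w)$ is $2\kappa\{p-F_x(a)\}/(1-\kappa^2)$, and integrating it gives \eqref{eq:regret}. The inner integral is nonnegative, and it vanishes exactly when its upper limit is a $p$-quantile.

(iii) By (i), $G_c(\kappa')\ge G_c(\kappa)+\beta(\kappa-\kappa')$ for every $c$. Taking suprema gives the inequality for $L$. Taking $(\kappa',\kappa)=(\kappa_c,\kc)$ and using $G_c\le L$ gives \eqref{eq:gap}. For $\kappa\le\bar\kappa<1$, the maximizing offsets are bounded in $L_1$ by (ii). So $L$ is Lipschitz on $[0,\bar\kappa]$ by (i).

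(iv) The map $w\mapsto\ell_\kappa(w,a)$ has slope at least $1/2$. Apply this to two copies of $W$ that are independent given $X$.
\end{proof}

The next lemma is essentially the argument of \citet{Fog20}.

\begin{lemma}\label{lem:t}
For each $n$ let $Z_1,\dots,Z_n$ be independent, with $\sum_i\E Z_i\le0$. Suppose that the variables $e_i=Z_i-\E Z_i$ satisfy Lindeberg's condition. Then $\limsup_n\Pr\{\bar Z>z\,\mathrm{se}(\bar Z)\}\le\alpha$.
\end{lemma}

\begin{proof}
Let $v_n^2=\sum_i\Var\,e_i$. Lindeberg's condition gives $\sum_ie_i/v_n\toD\mathrm N(0,1)$, $\max_i\Var\,e_i=o(v_n^2)$ and $\sum_i(e_i-\bar e)^2/v_n^2\toP1$. Put $\mu_i=\E Z_i-\E\bar Z$ and $u_n^2=\sum_i\mu_i^2$. The sum $\sum_i\mu_ie_i$ has mean zero and variance at most $u_n^2\max_i\Var\,e_i$, so it is $o_p(u_n^2+v_n^2)$. Hence $\sum_i(Z_i-\bar Z)^2=(u_n^2+v_n^2)\{1+o_p(1)\}$. The event $\bar Z>z\,\mathrm{se}(\bar Z)$ therefore implies $\sum_ie_i>zv_n\{1+o_p(1)\}$.
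\end{proof}

\subsection{Proof of Theorem~\ref{thm:id}}

Taking expectations in \eqref{eq:pair} gives $V(r_2)-V(r_1)\ge\delta L(\kappa)$. We construct a distribution with equality.

Let $q$ be a conditional $p$-quantile, where $p=(1-\kappa)/2$. Set $H=1$ if $W>q(X)$ and $H=0$ if $W<q(X)$, randomizing at ties so that $P(H=0\mid X)=p$. Given $X$, draw $(Y_1(1),Y_2(0))$ from the distribution of $(Y^T,Y^C)$ given $(X,H=1)$. Independently, draw $(Y_2(1),Y_1(0))$ from the distribution of $(Y^T,Y^C)$ given $(X,H=0)$. Treat individual~$1$ with probability $\pi=1-p$, and then relabel the two individuals at random. Where the rules agree, use two independent draws of $(Y^T,Y^C)$ given $X$, with $\pi=1/2$.

This distribution satisfies \eqref{eq:model} and generates the observed one. Before relabeling, $w_1\ge q(X)\ge w_2$ and $\pi=(1+\kappa)/2$, so \eqref{eq:pair} is an equality for $c=q$. The value difference is thus $\delta G_q(\kappa)$, which is $\delta L(\kappa)$ by Lemma~\ref{lem:basic}(ii). By Lemma~\ref{lem:basic}(iii), it is positive exactly when $\kappa<\kc$. This proves (a).

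For (b), note that $G_0(\kappa_0)=0$ and that $L$ is strictly decreasing. So $\kc\ge\kappa_0$, with equality exactly when $L(\kappa_0)=G_0(\kappa_0)$. By Lemma~\ref{lem:basic}(ii), this is \eqref{eq:equal}. \qed

\subsection{Proof of Theorem~\ref{thm:clt}}

(a) If $\hat\kappa>\kappa$, then $T(\kappa)>0$. After conditioning on the planning sample, it suffices to apply Lemma~\ref{lem:t} along an arbitrary sequence $(Q_N,\kappa_N,c_N)$, where $(Q_N,\kappa_N)$ is as in Definition~\ref{def:valid} and $|c_N|\le B_N$.

The summands $\ell_{\kappa_N}(c_N)$ have mean at most $L_{Q_N}(\kappa_N)\le0$. Since $dQ_N/dP\ge1/2$, Lemma~\ref{lem:basic}(iv) shows that their variance is at least $\frac18\E\Var(W\mid X)$. The centered summands satisfy $|e_i|\le C(1+B_N+|W_i|)$. Fix $\epsilon>0$. Because $B_N=o(\sqrt n)$, there is $\epsilon'>0$ such that, for large $N$, the event $|e_i|>\epsilon v_n$ implies both $|W_i|\ge\epsilon'\sqrt n$ and $|e_i|\le2C|W_i|$. Since $dQ_N/dP\le2$, the Lindeberg ratio is at most a constant times $\E[W^21\{|W|\ge\epsilon'\sqrt n\}]$. This tends to zero.

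(b) Condition on the planning sample and pass to almost surely convergent subsequences. We may then assume that $\hat c=c_n$ is deterministic and $c_n\to c$ in $L_2$. Put
\[
U_n=\big(c_n,(W-c_n)_+,(W-c_n)_-\big)^\top,\qquad
\lambda(\kappa)=\big(1,(1+\kappa)^{-1},-(1-\kappa)^{-1}\big)^\top,
\]
so that $\ell_\kappa(c_n)=\lambda(\kappa)^\top U_n$. The vector $U_n$ converges in $L_2$, and we let $\Sigma$ be the covariance matrix of its limit. Hence its sample mean satisfies $Z_n=\sqrt n(\bar U_n-\E U_n)\toD\mathrm N(0,\Sigma)$, and its sample covariance matrix satisfies $\hat\Sigma_n\toP\Sigma$. Now
\[
\sqrt n\,T(\kappa)=\sqrt n\,G_{c_n}(\kappa)+H_n(\kappa),\qquad
H_n(\kappa)=\lambda(\kappa)^\top Z_n-z\{\lambda(\kappa)^\top\hat\Sigma_n\lambda(\kappa)\}^{1/2}.
\]
Fix $\bar\kappa\in(\kappa_c,1)$. Then $\sup_{\kappa\le\bar\kappa}|H_n(\kappa)|=O_p(1)$, and $G_{c_n}\to G_c$ uniformly on $[0,\bar\kappa]$. Also $G_c(0)>0>G_c(\bar\kappa)$. So $\kappa_{c_n}\to\kappa_c$, and $G_{c_n}(\kappa_{c_n})=0$ for large $n$. With probability tending to one, $\hat\kappa$ is a zero of the continuous function $T$ in $(0,\bar\kappa)$. The mean value theorem gives
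\[
b_{c_n}(\kappa')\,\sqrt n(\hat\kappa-\kappa_{c_n})=H_n(\hat\kappa)
\]
for some $\kappa'$ between $\hat\kappa$ and $\kappa_{c_n}$. Since $b_{c_n}\ge\beta$, we get $\hat\kappa\toP\kappa_c$. Therefore $b_{c_n}(\kappa')\toP b_c(\kappa_c)$ and $H_n(\hat\kappa)\toD\mathrm N(-zv,v^2)$, where $v=\|\ell_{\kappa_c}(c)\|_2$.

Finally, differentiate the second form of \eqref{eq:ell} and use $G_c(\kappa_c)=0$. This gives $b_c(\kappa_c)=(\E|W-c|+2\kappa_c\E c)/(1-\kappa_c^2)$, so $v/b_c(\kappa_c)=\sigma_c$. \qed

\subsection{Proof of Theorem~\ref{thm:env}}

\emph{A least favorable direction.} Let $q^-\le q^+$ be the smallest and largest conditional $\pc$-quantiles. Both are in $L_2$ by Lemma~\ref{lem:basic}(ii). For $c\in\mathcal Q$ put $\psi_c=\ell_{\kc}(c)/b_c(\kc)$. Then $\E\psi_c=0$ and $\|\psi_c\|_2=\sigma_c$. By Lemma~\ref{lem:basic}, these norms are bounded above and away from zero, so $\sgc>0$.

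Almost surely $W\notin(q^-(X),q^+(X))$. It follows that $\ell_{\kc}(c)$ and $b_c(\kc)$ are affine in $c$ on the convex set $\mathcal Q$. Hence $\{\psi_c:c\in\mathcal Q\}$ is convex: the combination $\lambda\psi_c+(1-\lambda)\psi_{c'}$ corresponds to mixing $c$ and $c'$ with weights proportional to $\lambda/b_c(\kc)$ and $(1-\lambda)/b_{c'}(\kc)$. Let $\psi$ be the element of least norm in the closure of this set. Then $\|\psi\|_2=\sgc$, and $\E[\psi\psi_c]\ge(\sgc)^2$ for all $c\in\mathcal Q$.

Fix $\epsilon>0$. Approximating $(t+2\epsilon)\psi/(\sgc)^2$ in $L_2$, we obtain a bounded function $h(X,W)$ with
\[
\E h=0,\qquad \|h\|_2\le(t+3\epsilon)/\sgc,\qquad \E[h\psi_c]\ge t+\epsilon\quad\text{for all }c\in\mathcal Q .
\]
For large $N$, put $dQ_N=(1-h/\sqrt N)\,dP$ and $\kappa_N=\kc-t/\sqrt N$.

\emph{The null hypothesis holds under $Q_N$.} Let $q_N$ be a conditional $(1-\kappa_N)/2$-quantile under $Q_N$, and let $\bar q_N\in\mathcal Q$ be its pointwise projection onto $[q^-,q^+]$. The conditional distribution functions under $Q_N$ and $P$ differ uniformly by $O(N^{-1/2})$, so $q_N-\bar q_N\to0$ almost surely. Since $|q_N|\le C\,\E(|W|\mid X)$, the convergence also holds in $L_2$. Using $G_{q_N}(\kc)\le L(\kc)=0$ and the mean value theorem,
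\begin{align*}
\sqrt N\,L_{Q_N}(\kappa_N)&=\sqrt N\,G_{q_N}(\kappa_N)-\E[h\,\ell_{\kappa_N}(q_N)]\\
&\le b_{\bar q_N}(\kc)\{t-\E[h\psi_{\bar q_N}]\}+o(1)\le-\epsilon\beta+o(1).
\end{align*}
So every valid $\hat\kappa$ satisfies $\limsup_NQ_N^N(\hat\kappa>\kappa_N)\le\alpha$.

\emph{The upper bound.} Since $h$ is bounded, $\log(dP^N/dQ_N^N)=N^{-1/2}\sum_ih(X_i,W_i)+\|h\|_2^2/2+o_p(1)$ under both distributions. It is asymptotically normal with variance $\|h\|_2^2$. Its limiting mean is $\|h\|_2^2/2$ under $P^N$ and $-\|h\|_2^2/2$ under $Q_N^N$. The Neyman--Pearson lemma gives $\limsup_NP^N(\hat\kappa>\kappa_N)\le\Phi(\|h\|_2-z)$. Let $\epsilon\to0$.

\emph{Sharpness.} Fix $c\in\mathcal Q$. For each $\epsilon>0$,
\[
\sqrt N\,\E(|c|-\epsilon\sqrt N)_+\le\epsilon^{-1}\E[c^21\{|c|>\epsilon\sqrt N\}]\to0 .
\]
A diagonal argument gives $B_N\to\infty$ with $B_N=o(\sqrt N)$ and $\E(|c|-B_N)_+=o(N^{-1/2})$. Take $m=0$, and let $\hat c$ be $c$ clipped at $\pm B_N$. As $\ell_\kappa(w,a)$ is Lipschitz in $a$, \eqref{eq:gap} gives $\kc-\kappa_{\hat c}=o(N^{-1/2})$. By Theorem~\ref{thm:clt}, this procedure is valid and its limiting probability is $\Phi(t/\sigma_c-z)$. Take the supremum over $c\in\mathcal Q$. \qed

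\subsection{Proof of Theorem~\ref{thm:univ}}

Put
\[
\Delta(c)=|(P_m-P)W|+\big|(P_m-P)|W-c|\big|+|(P_m-P)c|.
\]
By \eqref{eq:ell}, $|P_m\ell_\kappa(c)-G_c(\kappa)|\le\Delta(c)/(1-\kappa^2)$. The next lemma applies to both classes of offsets.

\begin{lemma}\label{lem:learn}
Suppose that $\sup_{c\in\mathcal C_m}\Delta(c)\toP0$ and that $\liminf_m\sup_{c\in\mathcal C_m}G_c(\kappa)>0$ for each $\kappa<\kc$. Then $\tilde\kappa$, $\kappa_{\hat c}$ and $\hat\kappa$ all converge in probability to $\kc$. If $0<\kc<1$, then for any $c_m\in\mathcal C_m$, with probability tending to one,
\begin{equation}\label{eq:tilde}
|\tilde\kappa-\kc|\le C\{\Delta(\hat c)+\Delta(c_m)+|G_{c_m}(\kc)|\}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\hat L$ is continuous and nonincreasing. With probability tending to one, it is positive at any fixed $\kappa<\kc$ and negative at any fixed $\kappa>\kc$. So $\tilde\kappa\toP\kc$.

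Fix $\kappa<\kappa'<\kc$. With probability tending to one, $P_m\ell_{\kappa'}(\hat c)\ge P_m\ell_{\tilde\kappa}(\hat c)\ge0$. Hence $\inf_{u\le\kappa}G_{\hat c}(u)\ge\beta(\kappa'-\kappa)-o_p(1)$. For $\kappa>\kc$ we have $G_{\hat c}(\kappa)\le L(\kappa)<0$. This gives $\kappa_{\hat c}\toP\kc$. For each $\bar\kappa<1$, Chebyshev's inequality in the testing sample gives
\[
\sup_{u\le\bar\kappa}|T(u)-G_{\hat c}(u)|=O_p\{(1+B_N)/\sqrt n\}=o_p(1).
\]
So $\hat\kappa\toP\kc$ as well.

If $0<\kc<1$, then with probability tending to one $P_m\ell_{\tilde\kappa}(c_m)\le P_m\ell_{\tilde\kappa}(\hat c)=0$. If $\tilde\kappa>\kc$, then $\beta(\tilde\kappa-\kc)\le-G_{\hat c}(\tilde\kappa)\le C\Delta(\hat c)$. Otherwise, $\beta(\kc-\tilde\kappa)\le G_{c_m}(\tilde\kappa)-G_{c_m}(\kc)\le C\Delta(c_m)+|G_{c_m}(\kc)|$.
\end{proof}

(a) Write $|w-a|-|w|=\int_0^a\mathrm{sign}(u-w)\,du$ and $a=\int_0^adu$. For each cell $A$ and each $u$, the variable $(P_m-P)[1\{X\in A\}\,\mathrm{sign}(u-W)]$ has standard deviation at most $\{P(X\in A)/m\}^{1/2}$, and so does $(P_m-P)1\{X\in A\}$. Taking the supremum over cellwise constant $c$ with $|c|\le B$, we get
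\begin{equation}\label{eq:cells}
\E\sup_c\Delta(c)\le Cm^{-1/2}+4B\sum_{A\in\Pi_m}\{P(X\in A)/m\}^{1/2}.
\end{equation}
For the partition class this is $O(m^{-1/8})$ by the Cauchy--Schwarz inequality. By martingale convergence, every integrable offset is an $L_1$ limit of members of $\mathcal C_m$. So $\sup_{\mathcal C_m}G_c(\kappa)\to L(\kappa)$, and Lemma~\ref{lem:learn} applies.

(b) Let $q$ be the unique quantile. By Theorem~\ref{thm:clt}(b), it suffices to prove $\|\hat c-q\|_2\toP0$. Let $\hat\mu(x)$ be the average of $|W_i|$ over the planning pairs in the cell of $x$, or zero if there are none. Markov's inequality gives $|\hat c|\le\hat\mu/\tilde p$, and $\tilde p\toP\pc$. Let $X$ be independent of the planning sample. Jensen's inequality, applied conditionally on the cells of the planning pairs, gives
\[
\E\{\hat\mu(X)^2-u\}_+\le\E(W^2-u)_+\qquad(u\ge0).
\]
So $\hat\mu(X)^2$ is uniformly integrable, and $\|\hat c\|_2=O_p(1)$. Lemma~\ref{lem:basic}(i) and $\kappa_{\hat c}\toP\kc$ then give $G_{\hat c}(\kc)\toP0$.

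Fix $\epsilon>0$, and let $\zeta(x)=\min_\pm\int_{q(x)}^{q(x)\pm\epsilon}\{F_x(u)-\pc\}\,du$. Uniqueness gives $\zeta(X)>0$ almost surely. By \eqref{eq:regret}, for every $\eta>0$,
\[
P\{x:|\hat c(x)-q(x)|\ge\epsilon\}\le P\{\zeta(X)\le\eta\}+C|G_{\hat c}(\kc)|/\eta .
\]
Thus $\hat c(X)-q(X)\toP0$. On the event $\tilde p\ge\pc/2$, whose probability tends to one, uniform integrability upgrades this to convergence in $L_2$.

(c) For large $m$, distinct support points lie in distinct cells and $q$ agrees with a member of $\mathcal C_m$ on the support. By the proof of (b), $\hat c(x)\toP q(x)$ at each support point. In particular, the clipping is inactive there with probability tending to one. Apply \eqref{eq:cells} with $B=\max|q|+1$, and then \eqref{eq:tilde} with $c_m=q$. This gives $\tilde p-\pc=O_p(m^{-1/2})$.

Let $\hat F_x$ be the empirical distribution function of $W$ in the cell of $x$. If $q(x)<u<\hat c(x)$, then $F_x(u)\ge\pc$ and $\hat F_x(u)\le\tilde p$. If $\hat c(x)<u<q(x)$, both inequalities are reversed. In either case
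\[
|F_x(u)-\pc|\le\|\hat F_x-F_x\|_\infty+|\tilde p-\pc|=O_p(m^{-1/2}).
\]
So \eqref{eq:regret} and \eqref{eq:gap} give $\kc-\kappa_{\hat c}\le O_p(m^{-1/2})\max_x|\hat c(x)-q(x)|=o_p(m^{-1/2})$. \qed

\subsection{Proof of Theorem~\ref{thm:rate}(a)}

The ball $\mathcal H(s,R)$ has metric entropy $O(\epsilon^{-d/s})$ in the supremum norm \citep[Theorem~2.7.1]{VW96}. Hence $\log|\mathcal C_m|\le Cm\epsilon_m^2$. Choose $c_m\in\mathcal C_m$ with $\|c_m-q\|_\infty\le\epsilon_m$.

By the density bounds, $\int_{q(x)}^a\{F_x(u)-\pc\}\,du$ lies between two positive multiples of $\{a-q(x)\}^2$ when $|a-q(x)|\le\rho$. By monotonicity and boundedness, the same holds for all $|a|\le R$. So \eqref{eq:regret} gives
\begin{equation}\label{eq:quad}
C^{-1}\|c-q\|_2^2\le-G_c(\kc)\le C\|c-q\|_2^2\qquad(c\in\mathcal C_m).
\end{equation}
The variables $|W-c|-|W|$ and $c$ are bounded by $R$. Hoeffding's inequality and a union bound therefore give $\sup_{\mathcal C_m}\Delta=O_p(\epsilon_m)$. Also $G_{c_m}(\kappa)\ge\beta(\kc-\kappa)-C\epsilon_m^2$ for $\kappa<\kc$. Lemma~\ref{lem:learn} now yields $\tilde\kappa-\kc=O_p(\epsilon_m)$.

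Put $Z_c=|W-c|-|W-q|+\kc(c-q)$. Then $|Z_c|\le2|c-q|\le4R$, and $\E Z_c$ is a fixed positive multiple of $-G_c(\kc)$. By Bernstein's inequality and a union bound, with probability tending to one,
\[
|(P_m-P)Z_c|+|(P_m-P)(c-q)|\le C(\epsilon_m\|c-q\|_2+\epsilon_m^2)\quad\text{for all }c\in\mathcal C_m .
\]
The definition \eqref{eq:learn} gives $P_mZ_{\hat c}\le P_mZ_{c_m}+|\tilde\kappa-\kc|\,|P_m(\hat c-c_m)|$. Combining these bounds with \eqref{eq:quad},
\[
\|\hat c-q\|_2^2\le O_p(1)\{\epsilon_m\|\hat c-q\|_2+\epsilon_m^2\}.
\]
Hence $\|\hat c-q\|_2=O_p(\epsilon_m)$. By \eqref{eq:gap} and \eqref{eq:quad}, $\kc-\kappa_{\hat c}=O_p(\epsilon_m^2)$.

Theorem~\ref{thm:clt}(b) now gives both claims. For the second, note that $\mathcal Q=\{q\}$, and that $n/N\to1$ and $\epsilon_m^2=o(N^{-1/2})$ when $s>d/2$ and $m=\lfloor N/\log N\rfloor$. \qed

\subsection{Proof of Theorem~\ref{thm:rate}(b)}

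\emph{Step 1: A family of distributions.} Let $X$ be uniform on $[0,1]^d$ and $Y^C=0$, so that the data are equivalent to $(X,W)$. On $[-1,1]$ define
\[
f=\tfrac14\,1_{[-1,0)}+\tfrac34\,1_{[0,1]},\qquad
g_2=24\big(1_{(3/4,1]}-1_{[1/2,3/4]}\big),\qquad
g_1=2\big(1_{[-1,-1/2]}-1_{[1/2,1]}\big)+2g_2 .
\]
Both $g_1$ and $g_2$ integrate to zero. The integrals of $\ell_{1/2}(w,0)=\frac23w_+-2w_-$ against $f$, $g_1$ and $g_2$ are $0$, $0$ and $1$.

Under $P_{\theta,a}$, let $W$ given $X=x$ have density $f+\theta(x)g_1+ag_2$. We keep $|\theta|,|a|\le\eta$, where $\eta>0$ is a small constant, so that $1/2\le dP_{\theta,a}/dP_{0,0}\le2$. For $|u|\le1/2$,
\[
F_x(u)=\tfrac14+\theta(x)+\tfrac34u_+-\tfrac14u_- .
\]
The conditional $1/4$-quantile is therefore $q=\frac43\theta_--4\theta_+$. Applying \eqref{eq:regret} with $c=0$ gives
\begin{equation}\label{eq:Lhalf}
L_{P_{\theta,a}}(1/2)=a+\int\Big(\frac{16}9\theta^2+\frac89\theta|\theta|\Big)dx .
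\end{equation}

\emph{Step 2: The priors.} For $j\ge1$ let
\[
h_j=2^{-2^{j^2}},\qquad N_j=\lfloor h_j^{-(2s+d)}\rfloor .
\]
Let $J_j$ be the smallest integer that is at least $\log N_j$ and congruent to $3$ modulo $4$. Let $\nu_j^\pm$ be the distribution of $\cos\omega$ when $\omega$ has density $\{1\pm\cos(J_j\omega)\}/\pi$ on $[0,\pi]$. By orthogonality of the cosines, $\nu_j^+$ and $\nu_j^-$ have the same moments of order less than $J_j$. Direct integration gives
\begin{equation}\label{eq:mom}
\int\xi|\xi|\,d(\nu_j^+-\nu_j^-)=\frac{8}{\pi J_j(J_j^2-4)} .
\end{equation}

Split each of the disjoint cubes $A_j=(2^{-j},2^{1-j})^d$ into subcubes of side $h_j$. Fix a nonzero infinitely differentiable function $\varphi$ with $0\le\varphi\le1$ and compact support in $(0,1)^d$. On the subcube of $A_j$ with lower corner $x_{jk}$, put
\[
\theta(x)=\eta\,h_j^s\,\xi_{jk}\,\varphi\{(x-x_{jk})/h_j\},
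\]
and put $\theta=0$ elsewhere. Under the prior $\nu$, the $\xi_{jk}$ are independent and $\xi_{jk}\sim\nu_j^+$. The prior $\nu^{(j)}$ is the same, except that it uses $\nu_j^-$ on $A_j$.

Let $\Lambda_j$ be the integral in \eqref{eq:Lhalf} restricted to $A_j$, and put
\[
P_\xi=P_{\theta,a}\quad\text{with}\quad a=-\sum_i\Lambda_i .
\]
Then $|a|\le\frac83\eta^2\le\eta$. By \eqref{eq:Lhalf}, $P_\xi$ has $\kc=1/2$ for every $\xi$. Because $\theta$ has constant sign on each subcube, $q$ is a sum of disjointly supported copies of $\varphi$, with widths $h_j$ and amplitudes at most $4\eta h_j^s$. Its H\"older norm is thus at most $C\eta$. The conditional density is $1/4$ or $3/4$ within distance $1/4$ of $q(x)$. So $P_\xi\in\mathcal P(s,R)$ for all $\xi$ if $\eta$ is small.

From now on write $h,N,J$ for $h_j,N_j,J_j$, and let $j\to\infty$. Second moments agree under $\nu_j^\pm$, so \eqref{eq:mom} gives
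\[
\gamma_j:=\E_\nu\Lambda_j-\E_{\nu^{(j)}}\Lambda_j\asymp2^{-jd}h^{2s}J^{-3}.
\]
Since $J\asymp\log N$ and $2^{jd}=o(\log N)$, we have for large $j$
\begin{equation}\label{eq:gamma}
\gamma_j/16\ge N^{-2s/(2s+d)}(\log N)^{-4}.
\end{equation}
The variable $\Lambda_j$ is a sum of at most $h^{-d}$ independent terms, each bounded by $Ch^{2s+d}$. Under either prior, $\Var\,\Lambda_j\le Ch^{4s+d}=o(\gamma_j^2)$.

\emph{Step 3: The two mixtures are close.} Let $P'_\xi=P_{\theta,a'}$, where $a'=-\E_\nu\Lambda_j-\sum_{i\ne j}\Lambda_i$. The Kullback--Leibler divergence between $P_\xi$ and $P'_\xi$ is at most $C(a-a')^2$. By Pinsker's inequality,
\[
\E_\nu\,\mathrm{TV}\big(P_\xi^N,(P'_\xi)^N\big)\le C(N\,\Var_\nu\Lambda_j)^{1/2}\le Ch^s\to0 .
\]

Next we compare the mixtures of $(P'_\xi)^N$ under $\nu$ and $\nu^{(j)}$. Condition on the covariates and on the coefficients outside $A_j$. This fixes $a'$, and both mixtures factor over the subcubes. Consider a subcube of $A_j$ with coefficient $\xi$ and $M$ observations. Relative to independent draws from $f+a'g_2$, their likelihood is $\prod_{i\le M}(1+\xi u_i)$. Here the $u_i$ are independent and centered, with $\E u_i^2\le C\eta^2h^{2s}\le h^{2s}$ for small $\eta$.

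Expand the product. Products over distinct subsets of the $u_i$ are orthogonal, and the terms of degree less than $J$ cancel between the two priors. So the squared $L_2$ distance between the two mixed likelihoods is at most $4\sum_{l\ge J}\binom Ml h^{2sl}$. As $M$ is binomial with parameters $N$ and $h^d$,
\[
\E\binom Ml\le\frac{(Nh^d)^l}{l!}\le\frac{h^{-2sl}}{l!}.
\]
The expected squared distance is therefore at most $8/J!$. Summing over at most $h^{-d}\le N$ subcubes, the total variation distance between the two mixtures is at most $N(2/J!)^{1/2}$. This tends to zero because $J\ge\log N$.

\emph{Step 4: Conclusion.} By \eqref{eq:Lhalf}, $L_{P'_\xi}(1/2)=\Lambda_j-\E_\nu\Lambda_j$. Under $\nu^{(j)}$, Chebyshev's inequality shows that this is at most $-\gamma_j/2$ with probability tending to one. Since $|W|\le1$, the optimal offsets lie in $[-1,1]$. By Lemma~\ref{lem:basic}(i), $L_{P'_\xi}$ is $8$-Lipschitz on $[0,1/2]$. Hence $L_{P'_\xi}(1/2-\gamma_j/16)\le0$ with $\nu^{(j)}$-probability tending to one.

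Apply Definition~\ref{def:valid} at $P_{0,0}$, and then Step~3. This gives
\[
\limsup_{j\to\infty}\E_\nu\,P_\xi^{N_j}\big(\hat\kappa>1/2-\gamma_j/16\big)\le\alpha .
\]
By Fatou's lemma, there is a single $\xi$ with $\liminf_jP_\xi^{N_j}(\hat\kappa>1/2-\gamma_j/16)\le\alpha$. Together with \eqref{eq:gamma}, this proves (b). The last assertion of the theorem follows from (a) and (b), because $2s/(2s+d)\ge1/2$ exactly when $s\ge d/2$. \qed

\end{document}
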